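\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp minimum degree bound for disjoint cycles with many chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(c)=(c+1)(c-2)/2$, the number of chords of a Hamilton cycle in $K_{c+1}$. As a common generalization of the Corr\'adi--Hajnal and Hajnal--Szemer\'edi theorems, Gould, Horn and Magnant conjectured that every graph with $n\ge(c+1)k$ vertices and minimum degree at least $ck$ contains $k$ disjoint cycles, each with at least $f(c)$ chords. For every $c\ge3$ this fails whenever $(c+1)k<n<(c+2)k$. We prove that once $c$ exceeds an absolute constant there are no other exceptions: the conjecture holds for every $k$ and every $n\ge(c+2)k$. For such $c$ we also find the exact minimum degree needed in the exceptional range. If $n=(c+1)k+t$ with $0\le t<k$, it is $ck+\lceil(c-2)t/c\rceil$.
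\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C38, 05C70.}

{\small Keywords: Disjoint Cycles, Chords, Minimum Degree, Equitable Coloring.}

\section{Introduction}

We write $|G|$, $\|G\|$, $\delta(G)$ and $\Delta(G)$ for the order, the number of edges, the minimum degree and the maximum degree of a finite simple graph $G$. A \emph{chord} of a cycle $C$ is an edge not in $C$ that has both ends on $C$. Throughout, \emph{disjoint} means vertex-disjoint.

Two classical theorems find disjoint subgraphs under a degree condition. The first is due to Corr\'adi and Hajnal and the second to Hajnal and Szemer\'edi.

\begin{thm}\cite{CH}\label{thm:CH}
Every graph $G$ with $|G|\ge3k$ and $\delta(G)\ge2k$ has $k$ disjoint cycles.
\end{thm}

\begin{thm}\cite{HS}\label{thm:HS}
If $D$ is an integer and $\Delta(F)<D$, then $V(F)$ can be partitioned into $D$ independent sets whose sizes differ by at most one.
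\end{thm}

By taking complements, a graph $G$ with $|G|=(c+1)k$ and $\delta(G)\ge ck$ has $k$ disjoint copies of $K_{c+1}$. Unlike Theorem~\ref{thm:CH}, this says nothing about larger graphs, which need not even contain a triangle. However, a Hamilton cycle of $K_{c+1}$ has
\[ f(c):=\frac{(c+1)(c-2)}{2} \]
chords, and Gupta, Kahn and Robertson showed that this many chords can be found in a graph of any order.

\begin{thm}\cite{GKR}\label{thm:GKR}
If $c\ge2$ and $\delta(G)\ge c$, then $G$ has a cycle with at least $f(c)$ chords.
\end{thm}

Call a cycle \emph{rich} if it has at least $f(c)$ chords. Gould, Horn and Magnant proposed a statement that contains all three results.

\begin{conj}\cite{GHM}\label{conj}
Let $c\ge2$ and $k\ge1$. Every graph $G$ with $|G|\ge(c+1)k$ and $\delta(G)\ge ck$ has $k$ disjoint rich cycles.
\end{conj}

They verified it in several cases, among them cases where $|G|$ is very large compared with $c$ and $k$. For graphs of arbitrary order, Chiba and Lichiardopol~\cite{CL} observed that $\delta(G)\ge(c+1)k-1$ suffices. More is known for $c=3$, where a cycle is rich if it has two chords. Gould, Hirohata and Horn~\cite{GHH} proved this case for $|G|\ge6k$. Santana and Van Bonn~\cite{SV} showed that the best bound valid for all $|G|\ge4k$ is $\delta(G)\ge\lceil(10k-1)/3\rceil$, so for $c=3$ the conjecture needs a correction. For example, $K_{3,3,3}$ has no two disjoint doubly chorded cycles, since one of them would span a $K_4$.

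The same obstruction occurs for every $c\ge3$ when $|G|$ is slightly larger than $(c+1)k$. Our main result is that, for large $c$, one spare vertex per cycle is enough to remove it.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ such that for all $c\ge c_0$ and $k\ge1$, every graph $G$ with $|G|\ge(c+2)k$ and $\delta(G)\ge ck$ has $k$ disjoint rich cycles.
\end{thm}

For the remaining orders we determine the threshold exactly. We take $c_0$ large enough for both theorems.

\begin{thm}\label{thm:window}
Let $c\ge3$, $0\le t<k$, $n=(c+1)k+t$ and $d=ck+\lceil(c-2)t/c\rceil$.
\begin{enumerate}[(a)]
\item Some $n$-vertex graph $G$ with $\delta(G)\ge d-1$ does not have $k$ disjoint rich cycles.
\item If $c\ge c_0$, then every $n$-vertex graph $G$ with $\delta(G)\ge d$ has $k$ disjoint rich cycles.
\end{enumerate}
\end{thm}

If $t\ge1$, then $d-1\ge ck$. So Conjecture~\ref{conj} is false for all $c\ge3$ and $k\ge2$, and the two theorems together give the following.

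\begin{cor}\label{cor}
Let $c\ge c_0$, $k\ge1$ and $n\ge(c+1)k$.
\begin{enumerate}[(i)]
\item Conjecture~\ref{conj} holds for all $n$-vertex graphs if and only if $n=(c+1)k$ or $n\ge(c+2)k$.
\item The least minimum degree that forces $k$ disjoint rich cycles in all graphs of order at least $(c+1)k$ is $ck+\lceil(c-2)(k-1)/c\rceil$.
\end{enumerate}
\end{cor}

The expression in (ii) reduces to the bound of Theorem~\ref{thm:CH} for $c=2$, and to the bound of \cite{SV} for $c=3$. We have not computed $c_0$, and our positive results do not cover small $c$.

\begin{question}
Can one take $c_0=3$?
\end{question}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:pre} collects lemmas on graphs without rich cycles and on partitions into sets that span few edges. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:window} in Section~\ref{sec:window}. In Section~\ref{sec:main} we pack as many near-cliques as possible and then count the edges that vertices of low degree in the remainder send to the packing. For triangles, this technique was used by Dirac and Erd\H{o}s~\cite{DE} and by Kierstead, Kostochka and McConvey~\cite{KKM}. Section~\ref{sec:window} adapts the solo neighbor exchanges of Kierstead and Kostochka~\cite{KK}.

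\section{Notation}\label{sec:notation}

For a vertex set $S$, let $\|S\|$ be the number of edges with both ends in $S$. We say that $S$ \emph{misses} $\binom{|S|}{2}-\|S\|$ edges. The number of neighbors of $v$ in $S$ is $\|v,S\|$, and the number of edges between disjoint sets $S$ and $T$ is $\|S,T\|$. The degree of $v$ in $H$ is $d_H(v)$. A graph is \emph{Hamilton-connected} if every two of its vertices are the ends of a Hamilton path.

Except in Theorem~\ref{thm:window}(a), we assume from now on that $c$ exceeds a suitable absolute constant. All constants implied by $O(\cdot)$ are absolute.

A graph or vertex set is \emph{rich} if it contains a rich cycle. A set $S$ is \emph{dense} if, for some integer $\sigma$ with $0\le\sigma\le c/10$,
\[ |S|=c+1+\sigma\qquad\text{and}\qquad \|S\|\ge\binom{c+1}{2}+\sigma^2. \]
The inequality says exactly that
\begin{equation}\label{eq:miss}
S\text{ misses at most }\sigma c-\binom{\sigma}{2}\text{ edges.}
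\end{equation}
A dense set is \emph{small} if it has at most $c+\sqrt c$ vertices.

\section{Preliminaries}\label{sec:pre}

We use the partition theorem of Stiebitz in its iterated form, and two results on Hamilton cycles and paths.

\begin{thm}\cite{St}\label{thm:St}
Let $d_1,\dots,d_j$ be positive integers. If $\delta(H)\ge\sum_i(d_i+1)-1$, then $H$ has disjoint subgraphs $H_1,\dots,H_j$ with $\delta(H_i)\ge d_i$ for all $i$.
\end{thm}

\begin{thm}\cite{Po,Ore}\label{thm:ham}
Let $H$ be a graph on $s\ge3$ vertices.
\begin{enumerate}[(a)]
\item If $H$ is not Hamiltonian, then for some integer $i$ with $1\le i<s/2$ it has at least $i$ vertices of degree at most $i$.
\item If $\delta(H)\ge(s+1)/2$, then $H$ is Hamilton-connected.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:GKR} and~\ref{thm:St} give the bound from \cite{CL} mentioned above.

\begin{cor}\label{cor:St}
If $\delta(H)\ge(c+1)j-1$, then $H$ has $j$ disjoint rich cycles.
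\end{cor}

The next two lemmas explain why we work with dense sets.

\begin{lem}\label{lem:dense}
Every dense set is rich.
\end{lem}

\begin{proof}
It suffices to consider a minimal dense set $S$, say with $s:=|S|=c+1+\sigma$. If $\sigma=0$, then $S$ is a clique and we are done. Otherwise, by minimality, each vertex of $S$ has more than $\sigma^2-(\sigma-1)^2=2\sigma-1$ neighbors in $S$.

Suppose $S$ has no spanning cycle, and take $i$ from Theorem~\ref{thm:ham}(a). Then $2\sigma\le i\le(s-1)/2$, and $S$ misses at least $i(s-1-i)-\binom i2$ edges. This expression is concave in $i$. Its values at the two ends of the range are $\sigma(2c+1-4\sigma)$ and $(s^2-1)/8$. As $\sigma\le c/10$, both exceed $\sigma c$, contradicting~\eqref{eq:miss}. So $S$ has a spanning cycle, and this cycle has $\|S\|-s\ge f(c)+\sigma^2-\sigma\ge f(c)$ chords.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $K$ be a positive integer, with $c$ large in terms of $K$. Suppose $|Q|\le c+\sqrt c$ and $\|Q\|\ge\binom{c+1}2-Kc$. If $Y$ is a set of $1000(K+2)$ vertices outside $Q$, each with at least $c/1000$ neighbors in $Q$, then $Q\cup Y$ is dense. If also $|Q|\le c$, then $Q\cup Y$ is small.
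\end{lem}

\begin{proof}
We have $\|Q\cup Y\|\ge\binom{c+1}2+2c$. So $\sigma:=|Q\cup Y|-c-1$ is nonnegative, and $\sigma\le\sqrt c+|Y|\le\sqrt{2c}$. The last assertion holds since $|Y|\le\sqrt c$.
\end{proof}

A graph that is not rich but has minimum degree close to $c$ contains a set that is almost a clique. We find it with the standard terminal cycle argument (see Ash~\cite{Ash}).

\begin{lem}\label{lem:terminal}
Let $d$ be an integer with $2\le d\le c$, and let $H$ be a graph with $\delta(H)\ge d$ that is not rich. Then $H$ has a set $Z$ of $d$ vertices that misses at most $(c-d+2)c$ edges and satisfies $\sum_{z\in Z}d_H(z)\le c^2+2c$. Moreover, every bipartite graph with minimum degree at least $0.71c$ is rich.
\end{lem}

\begin{proof}
Among the longest paths $v_1\dots v_p$ of $H$, choose one for which the least index $i$ with $v_iv_p\in E(H)$ is minimum. Let $C=v_i\dots v_pv_i$, and let $Z$ consist of $d$ vertices $v_{h+1}$ with $v_hv_p\in E(H)$. For each such $h$, the path $v_1\dots v_hv_pv_{p-1}\dots v_{h+1}$ is also longest, and $h\ge i$. So, by our choice, all neighbors of $v_{h+1}$ lie on $C$. At most $2d$ edges of $C$ meet $Z$, and $C$ is not rich. Hence
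\[ \sum_{z\in Z}d_H(z)-\|Z\|<f(c)+2d<\frac{c^2}{2}+2d. \]
The bound on the degree sum follows from $\|Z\|\le c^2/2$. Since the degree sum is at least $d^2$, the set $Z$ misses at most $(c^2-d^2)/2+2d\le(c-d+2)c$ edges.

If $H$ is bipartite, then $Z$ lies in the same part as $v_p$. Then $\|Z\|=0$ and $d^2<c^2/2+2d$, which is false for $d=\lceil0.71c\rceil$.
\end{proof}

\begin{lem}\label{lem:hc}
Let $N\ge100$ and $\mu\le1/100$. If a set $Z$ of $N$ vertices misses at most $\mu N^2$ edges, then deleting at most $8\mu N$ of its vertices leaves a Hamilton-connected graph with at least $0.21N^2$ edges.
\end{lem}

\begin{proof}
Delete the vertices with more than $N/4$ non-neighbors in $Z$. There are at most $8\mu N$ of them. The remaining graph has $N'\ge0.92N$ vertices and minimum degree at least $N'-1-N/4\ge(N'+1)/2$. Apply Theorem~\ref{thm:ham}(b).
\end{proof}

If there are no small dense sets and at least two cycles are wanted, then the degree bound has room to spare.

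\begin{lem}\label{lem:nodense}
Let $j\ge2$. If $H$ has no small dense set and $\delta(H)\ge(c-2000)j$, then $H$ has $j$ disjoint rich cycles.
\end{lem}

\begin{proof}
Write $j$ as a sum of $2$'s and $3$'s. By Theorem~\ref{thm:St}, it suffices to treat the case $j\in\{2,3\}$ and $\delta(H)\ge cj-O(1)$. Suppose the conclusion fails. Let $B$ be a block of $H$ with at most one cut vertex of $H$. Let $w$ be this cut vertex, or any vertex of $B$ if there is none. Then $B$ is $2$-connected, and $H_0:=B-w$ has $\delta(H_0)\ge cj-O(1)$.

By Theorem~\ref{thm:St}, $H_0$ has $j$ disjoint subgraphs of minimum degree at least $c-O(1)$, and one of them is not rich. Lemmas~\ref{lem:terminal} and~\ref{lem:hc} give a set $Q\subseteq V(H_0)$ that induces a Hamilton-connected graph, with $|Q|\le c$ and $\|Q\|\ge\binom{c+1}2-O(c)$. Let $X$ be the set of vertices of $H_0-Q$ with at least $c/1000$ neighbors in $Q$. By Lemma~\ref{lem:absorb}, $|X|=O(1)$. So $H_1:=H_0-Q-X$ is nonempty and, with $d=\lceil0.999c\rceil$,
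\[ \delta(H_1)\ge cj-c/1000-O(1)\ge j(d+1). \]

Now apply Theorem~\ref{thm:St} and Lemma~\ref{lem:terminal} to $H_1$. This gives a set of $d$ vertices of $H_1$ that misses at most $(0.001c+2)c\le\binom d2/100$ edges. By averaging, one of its subsets of size $N=\lfloor c/10\rfloor$ misses at most $N^2/100$ edges. By Lemma~\ref{lem:hc}, some $Q'\subseteq V(H_1)$ induces a Hamilton-connected graph and has $|Q'|\le c/10$ and $\|Q'\|\ge c^2/500$.

As $B$ is $2$-connected, it has two disjoint paths $P_1,P_2$ from $Q$ to $Q'$. Choose them with $|P_1|+|P_2|$ minimum. Then they meet $Q\cup Q'$ only at their ends, and each vertex of $B-P_1-P_2$ has at most three neighbors on each of them. Together with Hamilton paths of $Q$ and $Q'$ they form a cycle $C$. This cycle is rich, since it has at least $\|Q\|+\|Q'\|-|Q|-|Q'|\ge f(c)$ chords.

Every vertex of $H_1-P_1-P_2$ has at least
\[ \delta(H_1)-c/10-6\ge(c+1)(j-1) \]
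neighbors in $H_1-C$. Such vertices exist, for instance in $Q'$. So $H_1-C$ is nonempty, and by Corollary~\ref{cor:St} it has $j-1$ disjoint rich cycles. This is a contradiction.
\end{proof}

The last two lemmas will be applied to the complement of $G$. The first is an approximate form of Lov\'asz's decomposition theorem~\cite{Lo} in which the parts have equal size and average degree replaces maximum degree. Its proof starts with repeated random halving, as in Alon~\cite{Al}.

\begin{lem}\label{lem:partition}
Let $\eps=1/300$. There is $s_0$ such that the following holds for all integers $s\ge s_0$, $k\ge1$ and $q\ge2$. If $|F|=sk$ and $\Delta(F)+1\le(1-\eps)qk$, then $V(F)$ can be partitioned into $k$ sets of size $s$, each spanning at most $(1-\eps/2)(q-1)s/2$ edges.
\end{lem}

\begin{proof}
Let $N_0$ be a large constant and put $N=qk$. Suppose first that $k\ge2$, $N\ge N_0$ and $\Delta(F)+1\le\rho N$ for some $\rho\le1$. Put $k_1=\lfloor k/2\rfloor$, $k_2=\lceil k/2\rceil$ and $N_i=qk_i$, so that $N/3\le N_i\le2N/3$. Divide $V(F)$ into $s$ blocks of size $k$. Independently in each block, put $k_1$ random vertices into $V_1$ and the others into $V_2$.

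Hoeffding's inequality~\cite{Ho} also covers sampling without replacement. So, for each vertex $v$, the probability that $\|v,V_1\|$ differs from $d_F(v)k_1/k$ by more than $N^{2/3}$ is at most $2\exp(-2N^{1/3})$. This event is determined by the blocks containing neighbors of $v$, so it is mutually independent of all but at most $N^3$ of the others. By the Local Lemma (see \cite{AS}), some choice avoids all these events. For this choice, $|V_i|=sk_i$ and
\[ \Delta(F[V_i])+1\le\rho N_i+2N^{2/3}\le(\rho+6N^{-1/3})N_i. \]

Start with $\rho=1-\eps$ and repeat this step in the parts for as long as it applies. At each step $N$ is multiplied by at most $2/3$, so along any branch $\rho$ increases by less than $48N_0^{-1/3}\le\eps/4$ in total. It therefore suffices to find the partition when $\Delta(F)+1\le\rho N$ with $\rho=1-3\eps/4$, and either $k=1$ or $N<N_0$. If $k=1$, then $\|F\|\le(\rho q-1)s/2\le\rho(q-1)s/2$, as required.

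So let $N<N_0$. Fix a partition of $V(F)$ into independent sets $I_1,\dots,I_N$. Give each vertex an independent, uniformly random ordering of a palette of $N$ colors. Color $I_1,\dots,I_N$ in turn, giving each vertex the first color in its ordering that has not been used on a neighbor. The distribution of this proper coloring is invariant under permutations of the palette. Thus each vertex gets a uniformly random color, and each edge gets a uniformly random pair of distinct colors. Split the palette into $k$ groups of $q$ colors, and let $U_i$ be the set of vertices colored from group $i$. Then $\mathbb E|U_i|=s$ and
\[ \mathbb E\|U_i\|\le\frac{sk(\rho N-1)}{2}\cdot\frac{q(q-1)}{N(N-1)}\le\frac{\rho(q-1)s}{2}. \]

The color of $v$ depends only on the orderings at vertices within distance $N$ of $v$. As $\Delta(F)<N<N_0$, each of $|U_i|$ and $\|U_i\|$ is a sum of $O(s)$ indicator variables, each independent of all but $O(1)$ others. So their variances are $O(s)$. By Chebyshev's inequality, in some coloring all $2k$ of these quantities are within $s^{2/3}$ of their means. Moving $O(s^{2/3})$ vertices makes all the sizes equal to $s$ and adds $O(s^{2/3})$ edges to each part. For large $s$ the required bound follows.
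\end{proof}

Lemma~\ref{lem:partition} is too coarse when $|G|$ is just below $(c+3)k$. There we use an exact argument.

\begin{lem}\label{lem:pool}
Let $s\ge1000$, $\ell\ge1$ and $r\ge99\ell$. If $|F|=s\ell+(s+1)r$ and $\Delta(F)<2\ell+3r$, then $F$ has $\ell$ disjoint sets of size $s$, each spanning at most $s-2$ edges.
\end{lem}

\begin{proof}
Put $D=2\ell+3r$, so $D\le3.03r$. Let $\T$ be a largest family of disjoint sets as in the statement, and suppose $|\T|<\ell$. Let $S$ be a further set of size $s$, disjoint from them. Then $\|S\|\ge s-1$. Choose $\T$ and $S$ so that $\|S\|$ is minimum and, subject to this, $\sum_{T\in\T}\|T\|$ is minimum. Call $S$ and the members of $\T$ \emph{classes}, and let $W$ be the set of vertices in no class. Then
\begin{equation}\label{eq:W}
|W|=(\ell-1-|\T|)s+(s+1)r\ge sr.
\end{equation}

For a vertex $x$ in a class $A$, put $a(x)=\|x,A\|$. Replacing $x$ by a vertex of $W$ cannot decrease $\|A\|$, so
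\begin{equation}\label{eq:opt}
\|w,A-x\|\ge a(x)\qquad\text{for all }w\in W.
\end{equation}
Since $sD<4|W|$, for each class some vertex of $W$ has at most three neighbors in it. In particular, $a(x)\le3$ for all $x$. Call a class $A$ \emph{tight} if $\|A\|\ge s-4$. Note that $S$ is tight. Let $A_i=\{x\in A:a(x)=i\}$.

\smallskip
\noindent\emph{Step 1: if $A$ is tight, then $|A_2|\ge0.91s$.}
Suppose $A_3\ne\emptyset$. By~\eqref{eq:opt}, each $w\in W$ has at least three neighbors in $A$, and at least four if one of them is in $A_3$. Give the vertices of $A_3$ weight $3/4$ and the other vertices of $A$ weight $1$. Counting weighted edges to $W$ gives $3sr\le D(s-|A_3|/4)$. So in every case $|A_3|\le0.04s$. As $\|A\|\ge s-4$, we have $|A_0|+|A_1|\le|A_3|+8$, and the bound follows.

\smallskip
\noindent\emph{Step 2: if $T\in\T$ is tight, then $\|S,T\|\ge2.1s$.}
Suppose not. By Step 1, there are $x\in S_2$ and $y\in T_2$ with $\|x,T\|\le2$ and $\|y,S\|\le2$. Exchanging any such pair increases neither $\|S\|$ nor $\|T\|$, so it can decrease neither. Hence every such pair has $\|x,T\|=\|y,S\|=2$ and $xy\notin E(F)$. Let $S'$ and $T'$ be the sets of these vertices $x$ and $y$, respectively. Then
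\[ \|S,T\|\ge3|S_2|-|S'|,\qquad \|S,T\|\ge3|T_2|-|T'|,\qquad \|S,T\|\ge2|S'|+2|T'|. \]
Add twice each of the first two inequalities to the third. This gives $5\|S,T\|\ge6(|S_2|+|T_2|)>10.5s$, a contradiction.

\smallskip
\noindent\emph{Step 3: counting the edges at $S$.}
Let $y$ lie in $W$ or in a class $T$ that is not tight. Then $\|y,S-x\|\ge a(x)$ for all $x\in S$. For $y\in W$ this is~\eqref{eq:opt}. For $y\in T$, we could otherwise decrease $\|S\|$ by replacing $x$ with $y$, and refill $T$ with a vertex of $W$ that has at most three neighbors in $T$.

As $\Delta(F[S])\ge2$, it follows that $\|y,S\|\ge2$. Equality requires that $\Delta(F[S])=2$ and that both neighbors of $y$ in $S$ lie in $S_0\cup S_1$. In that case $|S_0\cup S_1|\le2$, because $\|S\|\ge s-1$. So equality holds for fewer than $D$ vertices $y$. With Step 2 and~\eqref{eq:W}, we get
\begin{align*}
s(D-1)\ge\sum_{x\in S}d_F(x)&\ge2(s-1)+3|W|+2.1s|\T|-D\\
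&\ge2(s-1)+3(s+1)r+2.1s(\ell-1)-D.
\end{align*}
This simplifies to $0.1s\ell+0.9s\le2\ell+2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a graph $G$ with $n:=|G|\ge(c+2)k$ and $\delta(G)\ge ck$. We first treat small $n$.

\begin{fact}\label{fact:small}
If $n\le1.01ck$, then $G$ has $k$ disjoint dense sets.
\end{fact}

\begin{proof}
Write $n=sk+r$, where $0\le r<k$ and $s=c+1+\sigma$. Then $1\le\sigma\le c/100$. The complement $F$ of $G$ satisfies
\[ \Delta(F)+1\le n-ck=(\sigma+1)k+r. \]
By~\eqref{eq:miss}, a set of size $s$ is dense in $G$ if it spans at most $\sigma c-\binom\sigma2$ edges of $F$.

Unless $\sigma=1$ and $r>0.99k$, delete $r$ vertices and apply Lemma~\ref{lem:partition} to what remains of $F$, choosing $q$ as follows.
\begin{itemize}
\item If $\sigma\ge3$, take $q=\lceil1.01(\sigma+2)\rceil$. Each part spans at most $0.505(\sigma+2)s\le0.9\sigma c\le\sigma c-\binom\sigma2$ edges.
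\item If $\sigma=2$, then $\Delta(F)+1\le4k$. Take $q=5$. Each part spans at most $(2-\eps)(c+3)\le2c-1$ edges.
\item If $\sigma=1$ and $r\le0.99k$, then $\Delta(F)+1\le2.99k$. Take $q=3$. Each part spans at most $(1-\eps/2)(c+2)\le c$ edges.
\end{itemize}

Finally, suppose $\sigma=1$ and $r>0.99k$. Put $\ell=k-r$. Lemma~\ref{lem:pool} gives $\ell$ disjoint dense sets of size $c+2$. There are $(c+3)r$ vertices left, and $\Delta(F)+1\le3k\le4r$. As in the case $\sigma=2$, Lemma~\ref{lem:partition} splits them into $r$ dense sets.
\end{proof}

By Lemma~\ref{lem:dense}, we may now assume $n>1.01ck$. Choose a family $\PP$ of disjoint small dense sets so that, in order of priority,
\begin{enumerate}[(a)]
\item $m:=|\PP|$ is maximum;
\item $\sum_{P\in\PP}|P|$ is minimum;
\item $\sum_{P\in\PP}\|P\|$ is maximum.
\end{enumerate}
We may assume $j:=k-m\ge1$. Let $R=G-\bigcup\PP$. By (a), $R$ has no small dense set. Each member of $\PP$ has at most $1.001c$ vertices, so
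\begin{equation}\label{eq:R}
|R|\ge cj+0.009ck.
\end{equation}

\begin{fact}\label{fact:deg}
If $v\in V(R)$ and $P\in\PP$, then $\|v,P\|\le c+2$. Hence $\delta(R)\ge cj-2m$.
\end{fact}

\begin{proof}
We may assume $|P|=c+1+\sigma$ with $2\le\sigma\le\sqrt c$. Let $y$ be a vertex of minimum degree $d$ in $G[P]$. By (b), $P-y$ is not dense, so
\[ (c+1+\sigma)d\le2\|P\|<c(c+1)+2(\sigma-1)^2+2d. \]
Thus $(c+1)d<c(c+1)+2c$, and $d\le c+1$. By (c), replacing $y$ with $v$ does not increase $\|P\|$. So $\|v,P\|\le d+1\le c+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $G$ does not have $k$ disjoint rich cycles. Then $R$ does not have $j$ of them. If $m<1000j$ and $j\ge2$, then Fact~\ref{fact:deg} and Lemma~\ref{lem:nodense} give a contradiction. Two cases remain.

\medskip
\noindent\emph{Case 1:} $m\ge1000j$. We trade $4j$ members of $\PP$ for $5j$ rich cycles. By Corollary~\ref{cor:St}, every subgraph of $R$ has a vertex of degree less than $(c+1)j$. So $V(R)$ has an ordering in which each vertex has fewer than $(c+1)j$ later neighbors. Put $N=4cj$. By~\eqref{eq:R}, $|R|\ge N$. Let $T$ consist of the first $N$ vertices. Each $v\in T$ has $d_R(v)<(c+1)j+N$, and so
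\[ \Big\|v,\bigcup\PP\Big\|\ge ck-(c+1)j-N\ge cm-5cj\ge0.995cm. \]
Let $U$ be the union of the $4j$ members of $\PP$ that receive the most edges from $T$. Then $N\le|U|\le1.001N$ and $\|T,U\|\ge0.995N^2$.

Let $B$ be the bipartite graph formed by the edges between $T$ and $U$, and put $d=\lfloor0.9N\rfloor$. Suppose every subgraph of $B$ has a vertex of degree at most $d$. Deleting such vertices one at a time until $2d$ remain shows that
\[ \|B\|\le d(|B|-2d)+d^2\le0.9\cdot1.101N^2<0.995N^2, \]
which is false. So some subgraph of $B$ has minimum degree greater than $0.9N=5j\cdot0.72c$. By Theorem~\ref{thm:St}, $B$ has $5j$ disjoint subgraphs of minimum degree at least $0.71c$. They are rich by Lemma~\ref{lem:terminal}. With the $m-4j$ unused members of $\PP$, they give $k$ disjoint rich cycles, a contradiction.

\medskip
\noindent\emph{Case 2:} $j=1$ and $m<1000$. Now $R$ is not rich. By Theorem~\ref{thm:GKR}, each of its subgraphs has a vertex of degree less than $c$. In particular, $m\ge1$ by Fact~\ref{fact:deg}. Fix $P\in\PP$. It suffices to find two disjoint dense sets in $P\cup V(R)$. By Fact~\ref{fact:deg}, each $v\in V(R)$ satisfies
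\begin{equation}\label{eq:toP}
\|v,P\|\ge c(m+1)-d_R(v)-(c+2)(m-1)\ge2c-d_R(v)-2000.
\end{equation}

Apply Lemma~\ref{lem:terminal} to $R$ with $d=c-2000$ to obtain $Z$. Then $\|Z\|\ge\binom{c+1}2-O(c)$, and summing~\eqref{eq:toP} over $Z$ gives $\|Z,P\|\ge c^2-O(c)$. As $|Z|\le c$ and $|P|\le1.001c$, at least $c/2$ vertices of $P$ have at least $c/1000$ neighbors in $Z$. By Lemma~\ref{lem:absorb}, there is $A\subseteq P$ with $|A|=O(1)$ such that $Z\cup A$ is dense. The set $P':=P\smallsetminus A$ still has $\|P'\|\ge\binom{c+1}2-O(c)$.

Let $X$ be the set of vertices of $R-Z$ with at least $c/1000$ neighbors in $Z$. Since $R$ has no small dense set, $|X|=O(1)$ by Lemma~\ref{lem:absorb}. By~\eqref{eq:R}, $R-Z-X$ has at least $c/1000$ vertices. Order them so that each has fewer than $c$ later neighbors. Each of the first $\lfloor c/1000\rfloor$ vertices $v$ has
\[ d_R(v)\le c+2c/1000+|X|\le1.01c, \]
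so $\|v,P'\|\ge c/2$ by~\eqref{eq:toP}. By Lemma~\ref{lem:absorb}, adding $O(1)$ of these vertices to $P'$ gives a dense set disjoint from $Z\cup A$. This is the final contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

Put $p=\lfloor2t/c\rfloor$ and $D=k+p$, so that $d=n-D$.

\begin{proof}[Proof of Theorem~\ref{thm:window}(a)]
We have $n-c(D+1)<k-t$. So there is a complete multipartite graph $G$ of order $n$ with parts $V_0,V_1,\dots,V_c$, some possibly empty, such that $|V_0|<k-t$ and all parts have size at most $D+1$. Then $\delta(G)\ge d-1$. Every $K_{c+1}$ in $G$ meets $V_0$, so $G$ has fewer than $k-t$ disjoint copies of $K_{c+1}$.

A rich cycle has at least $c+1$ vertices, and if it has exactly $c+1$, then they form a clique. Since $n=(c+1)k+t$, any $k$ disjoint rich cycles would include at least $k-t$ of length $c+1$. This is impossible.
\end{proof}

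For part (b), let $F$ be the complement of $G$, so $\Delta(F)<D$. In the rest of this section, all edge counts and neighborhoods refer to $F$. If $p=0$, then Theorem~\ref{thm:HS} gives $k$ disjoint independent sets of size at least $c+1$, and we are done. So assume $p\ge1$, and hence $t\ge c/2$.

An \emph{arrangement} consists of a family $\A$ of $k-t$ independent sets of size $c+1$ and a family $\B$ of $t$ sets of size $c$, $c+1$ or $c+2$, with all $k$ sets disjoint. We call these sets \emph{classes}. The \emph{index} of the arrangement is $i=\sum_{B\in\B}(|B|-c)$. Exactly $2t-i$ vertices lie in no class, and we say that they are \emph{outside}. An arrangement is \emph{admissible} if
\[ \|B\|\le\frac c2+(|B|-c)\frac{c}{20}\quad\text{for all }B\in\B,\qquad\text{and}\qquad\sum_{B\in\B}\|B\|\le\frac{ic}{10}. \]

Since $n-cD\ge k-t$, the $D$ independent sets given by Theorem~\ref{thm:HS} all have size at least $c$, and at least $k-t$ of them have size at least $c+1$. So there is an admissible arrangement of index $0$. Choose an admissible arrangement of maximum index $i$. If $i=2t$, then all $k$ classes are dense in $G$ by~\eqref{eq:miss}, and we are done.

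Suppose then that $i<2t$, and fix $Y\in\B$ with $|Y|\le c+1$. Call a vertex \emph{blocked} if it has more than $c/20$ neighbors in $Y$. There are at most $20(c+1)D/c\le21k$ blocked vertices. Call $B\in\B-Y$ \emph{light} if $\|B\|\le2c/5$. By admissibility, at least $t/2-1$ classes are light.

In an \emph{exchange}, an outside vertex $u$ takes the place of a vertex in some class, and that vertex goes outside. The exchange is of \emph{type 1} if the class is in $\A$ and stays independent. It is of \emph{type 2} if the class is light and contains at most $c/20$ neighbors of $u$. Only these two types are allowed.

For an outside vertex $u$, let $b(u)$ be the number of classes of the current family $\A$ that contain no neighbor of $u$. Since $d_F(u)<k+p$, in every arrangement we have
\begin{equation}\label{eq:b}
\Big\|u,\bigcup\B\Big\|+\sum_{A\in\A}\max\{\|u,A\|-1,0\}\le b(u)+t+p\le b(u)+2t.
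\end{equation}

\begin{fact}\label{fact:exchange}
Let $v$ be outside and let $\beta\ge t$. Let $U$ be a union of classes, at most $\beta$ of them in $\A$, such that $|U|\ge c\beta/4$ and $v$ can be exchanged with every vertex of $U$. Then one of these exchanges, possibly followed by one exchange of type 1, puts outside a vertex $z$ that is not blocked or has $b(z)>\beta$.
\end{fact}

\begin{proof}
Suppose not. Then all vertices of $U$ are blocked, so $t\le\beta\le84k/c$. Let $\A_0$ consist of the classes in $\A$ with at most $84$ blocked vertices. These classes avoid $U$, and $|\A_0|\ge k-t-k/4\ge k/2$.

Let $u\in U$. After exchanging $v$ with $u$ we have $b(u)\le\beta$. So, by~\eqref{eq:b}, $u$ has exactly one neighbor in all but at most $4\beta\le k/4$ classes of $\A_0$. By averaging, there is $A\in\A_0$ such that at least half of the vertices $u\in U$ have exactly one neighbor in $A$. That neighbor can be put outside by exchanging $v$ with $u$ and then $u$ with it, so it is blocked. Hence some $z\in A$ is the only neighbor in $A$ of at least $|U|/168$ vertices of $U$.

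Put $z$ outside in this way. At least $|U|/168-1$ of its neighbors still lie in $\bigcup\B$ or in one of at most $\beta$ classes of $\A$. By~\eqref{eq:b},
\[ b(z)\ge\frac{c\beta}{672}-1-\beta-2t>\beta, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}(b)]
Let $v$ be outside. Suppose first that $b(v)<t$. By~\eqref{eq:b}, at most $60t/c$ classes of $\B$ contain more than $c/20$ neighbors of $v$. So at least $t/2-1-60t/c\ge t/4$ light classes admit an exchange of type 2 with $v$. Apply Fact~\ref{fact:exchange} to their union with $\beta=t$. Thus in every case, after at most one exchange of type 2 and one of type 1, some outside vertex $v$ is not blocked or has $b(v)\ge t$.

While $v$ is blocked, apply Fact~\ref{fact:exchange} with $\beta=b(v)$ to the union of the classes of $\A$ that contain no neighbor of $v$, and rename the resulting vertex $v$. These exchanges all have type 1. Each application increases $b(v)$ or ends the process, so we reach an outside vertex that is not blocked. Add it to $Y$.

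Now $|Y|$ has increased by one and $\|Y\|$ by at most $c/20$. At most one other class of $\B$ has changed. It was light and has gained at most $c/20$ edges. So the new arrangement is admissible and has index $i+1$, contradicting the maximality of $i$.
\end{proof}

\end{document}
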